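\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\def\RR{{\mathbb R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\aff}{aff}

\title{The Number of Voronoi Regions under the Discrete Fr\'echet Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Voronoi diagram of $n$ polygonal curves with at most $k$ vertices in $\RR^d$ under the discrete Fr\'echet distance. In 2007, Buchin and Buchin constructed diagrams with $\Omega(n^{d(k-1)+2})$ regions for $d\ge 3$ and conjectured that $\Omega(n^{dk})$ regions are possible. We determine the exponent of the worst-case number of regions for all $d\ge3$ and all $k$. For $k\ge 3$ the conjecture is true, already for input curves with three vertices, and the same construction works for the continuous Fr\'echet distance. For $k\ge4$ the discrete bound is attained even in general position. For $k=2$ the conjecture is false: the worst case is $\Theta(n^{2d-1})$ for $d\ge 4$, and it lies between $\Omega(n^5)$ and $O(n^5\log n)$ for $d=3$. We also extend the known upper bound $O(n^{dk+\eps})$ to inputs that are not in general position.
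\end{abstract}

\section{Introduction}

A basic task in the analysis of trajectories, time series and protein backbones is to find, among many stored curves, the ones that are most similar to a query curve. The Voronoi diagram describes all possible answers to this task. It groups two queries together if they have the same nearest neighbors. For $n$ points in $\RR^d$ under the Euclidean distance, it has $\Theta(n^{\lceil d/2\rceil})$ faces in the worst case~\cite{Klee,McMullen}.

For curves, a standard measure of similarity is the discrete Fr\'echet distance. A query with $k$ vertices in $\RR^d$ is a point of $\RR^{dk}$, so the Voronoi diagram is a partition of $\RR^{dk}$. It differs from the Euclidean diagram in two ways. First, the distance is a minimum over alignments, and one vertex of the query can be aligned with several vertices of a stored curve. Second, the distance is realized by a single pair of vertices. Stored curves that share a vertex can therefore be tied on an open set of queries.

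This paper asks how many different sets of nearest neighbors there can be. We call the stored curves \emph{sites}, and we treat $d$ and $k$ as constants. The formal question is given in Section~\ref{sec:problem}.

\subsection{Related work}

The algorithmic study of the continuous Fr\'echet distance goes back to Alt and Godau~\cite{AG}, and the discrete variant is due to Eiter and Mannila~\cite{EM}. Data structures for exact nearest neighbor queries among curves were given, for example, by Aronov et al.~\cite{AFHKS} and by Cheng and Huang~\cite{CH}.

Bereg, Gavrilova and Zhu~\cite{BGZ} introduced the Voronoi diagram under the discrete Fr\'echet distance. They derived an upper bound of $O(n^{dk+\eps})$ from Sharir's theorem on lower envelopes of surfaces in general position~\cite{Sharir}. Buchin and Buchin~\cite{BB} counted distinct sets of nearest neighbors. For $k\ge2$ they obtained $\Omega(n^{dk})$ such sets if $d\le2$ and $\Omega(n^{d(k-1)+2})$ if $d\ge3$. These bounds appear together in~\cite{BBBGZ}. They leave a gap of $n^{d-2}$, and Conjecture~1 of~\cite{BB} states that the lower bound can be raised to $\Omega(n^{dk})$ in every dimension. We are not aware of later progress on this conjecture.

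\subsection{Results \& High Level Approach}

Let $\nu_{d,k}(n)$ be the largest possible number of distinct sets of nearest neighbors. For $k=1$ this is the Euclidean problem. For $d\ge3$ and $k\ge2$ we show the following.
\begin{itemize}
\item If $k\ge3$, then $\nu_{d,k}(n)=\Omega(n^{dk})$ (Theorem~\ref{thm:lower}) and $\nu_{d,k}(n)=O(n^{dk+\eps})$ for every $\eps>0$ (Theorem~\ref{thm:upper}). So the conjecture holds.
\item If $k=2$, then $\nu_{d,2}(n)=\Theta(n^{2d-1})$ for $d\ge4$, and the same holds up to a factor $\log n$ for $d=3$ (Theorem~\ref{thm:segments}). So the conjecture fails.
\item If $k\ge4$, then the bound $\Omega(n^{dk})$ is attained on an open set of inputs (Theorem~\ref{thm:generic}). For $k=3$ and $d\ge4$ this is impossible (Proposition~\ref{prop:three}).
\end{itemize}

The lower bounds are in Section~\ref{sec:lower}. We use two ideas of Buchin and Buchin~\cite{BB}: a shared vertex creates ties, and a short row of points crossing the boundary of a ball measures one degree of freedom of that ball. Their construction loses $d-2$ degrees of freedom at the first query vertex. We place all query vertices close together and in convex position. A site can then wait at its first vertex until the query reaches any chosen vertex, including the first, and measure it.

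Perturbing the sites destroys ties, so a bound for general position does not by itself bound $\nu_{d,k}$. In Section~\ref{sec:upper} we handle ties by showing that few families of balls pass through many site vertices. In Section~\ref{sec:segments} we consider segments. Here a site that is tied through one endpoint can only measure the other endpoint of the query. Together with the Upper Bound Theorem for polyhedra, this saves a factor $n$. The case $d=3$ needs an additional argument, which is in Appendix~\ref{app:three}.

We do not remove the factors $n^\eps$ and $\log n$. Theorems~\ref{thm:lower} and~\ref{thm:segments} also hold for the continuous Fr\'echet distance, but we prove no upper bound for that distance when $k\ge3$.

\section{Preliminaries}

A \emph{curve} is a finite sequence of points in $\RR^d$, called its vertices. Throughout, $d\ge2$, the norm is Euclidean, $[m]=\{1,\dots,m\}$, and $e_1,\dots,e_d$ is the standard basis.

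\begin{definition}[discrete Fr\'echet distance]
Let $Q=(x_1,\dots,x_k)$ and $P=(p_1,\dots,p_l)$ be curves. A \emph{traversal} is a sequence of index pairs that leads from $(1,1)$ to $(k,l)$ by steps $(1,0)$, $(0,1)$ and $(1,1)$. The \emph{cost} of a traversal $\tau$ is $\max_{(j,a)\in\tau}\|x_j-p_a\|$. The distance $d_F(Q,P)$ is the smallest cost of a traversal.
\end{definition}

Repeating a vertex does not change $d_F$. The continuous Fr\'echet distance is at most $d_F$, and for two segments both are equal to $\max(\|x_1-p_1\|,\|x_2-p_2\|)$.

Faces of polyhedra and of hyperplane arrangements are taken to be relatively open. By the Upper Bound Theorem~\cite{McMullen}, a polyhedron defined by $n$ inequalities in $\RR^\delta$ has $O(n^{\lfloor\delta/2\rfloor})$ faces. We need two more known results.

\begin{theorem}[\cite{BPR}]\label{thm:signs}
Let $W$ be a real variety of dimension at most $\delta$, defined by polynomials of constant degree in a constant number of variables. Then $h\ge1$ polynomials of constant degree take $O(h^\delta)$ sign vectors on $W$.
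\end{theorem}

For the second result, consider $n$ functions $\RR^D\to\RR$, each the maximum of a constant number of quadratic polynomials. A \emph{simple vertex} is a point $Q\in\RR^D$ together with $D+1$ of the functions, such that each of them has a unique maximizing polynomial at $Q$, they have a common value $y$ at $Q$, and their graphs have linearly independent normals at $(Q,y)$. Its \emph{depth} is the number of other functions whose value at $Q$ is at most $y$.

\begin{theorem}[\cite{Sharir,CS}]\label{thm:envelope}
For constant $D\ge2$ and $\eps>0$, and for all $M\ge1$, there are $O(Mn^{D+\eps})$ simple vertices of depth at most $M$.
\end{theorem}

This form needs no general position assumption. Simple vertices of depth $0$ survive every sufficiently small perturbation, so Sharir's bound $O(n^{D+\eps})$ for lower envelopes applies to them. The sampling argument of Clarkson and Shor then gives $O(M^{D+1}(n/M)^{D+\eps})$ for $M\le n$.

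\medskip\noindent\textbf{Balls as points.}
We represent the ball with center $x$ and radius $r$ by the point $b=(x,z)\in\RR^{d+1}$ with $z=r^2-\|x\|^2$. For $p\in\RR^d$ put
\[
\rho(b)=z+\|x\|^2=r^2,\qquad \ell_p(b)=z+2\langle x,p\rangle-\|p\|^2=r^2-\|x-p\|^2 .
\]
The function $\ell_p$ is affine, and its sign tells whether $p$ is inside, on the boundary of, or outside the ball. Hyperplanes $\{\ell_p=0\}$ have independent normals exactly if their points $p$ are affinely independent. On any line, $\rho$ is a non-constant polynomial of degree at most two, so it takes each value at most twice. Hence a level set of $\rho$ in an affine subspace of dimension $\delta\ge1$ has dimension at most $\delta-1$.

Consider a list of $O(n)$ such hyperplanes, possibly with repetitions. A \emph{flat} is a non-empty intersection of some of them, where we allow the whole space. For a flat $L$, let $G(L)$ be the set of indices of the hyperplanes that contain $L$, and let $g(L)=|G(L)|+1$.

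\begin{observation}\label{obs:flats}
For constants $s\ge0$ and $e\ge1$, the sum of $g(L)^e$ over all flats of codimension $s$ is $O(n^{s+e-1})$.
\end{observation}
\begin{proof}
There are $O(n^s)$ such flats. A pair $(L,i)$ with $i\in G(L)$ is determined by $i$ and $s-1$ further indices. Thus $\sum g(L)=O(n^s)$, and the claim follows from $g(L)=O(n)$.
\end{proof}

\section{Problem statement}\label{sec:problem}

Let $P_1,\dots,P_n$ be the sites. For a query $Q\in(\RR^d)^k$ define
\[
r(Q)=\min_i d_F(Q,P_i),\qquad N(Q)=\{i\in[n] : d_F(Q,P_i)=r(Q)\}.
\]
Following~\cite{BB}, a \emph{Voronoi region} is a class of queries with the same set $N(Q)$. Regions of every dimension are counted.

\begin{problem}[\cite{BB}]
Let $\nu_{d,k}(n)$ be the maximum number of Voronoi regions of $n$ sites in $\RR^d$ with at most $k$ vertices each. Determine the growth of $\nu_{d,k}(n)$ for fixed $d$ and $k$. In particular, is $\nu_{d,k}(n)=\Omega(n^{dk})$?
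\end{problem}

\section{Lower bounds}\label{sec:lower}

Our constructions use at most $n$ sites. One can add sites far away to obtain exactly $n$.

For a point $x^0$ and a unit vector $u$, the \emph{probe} $(x^0,u)$ consists of the points $w(t)=x^0+(1+t)u$ with $t$ close to $0$. Expanding $\|w(t)-x\|^2$ gives the following.

\begin{observation}\label{obs:probe}
For $(x,r,t)$ close to $(x^0,1,0)$, we have $\|w(t)-x\|\le r$ if and only if
\[
t\le h(x,r):=\langle u,x-x^0\rangle+\sqrt{r^2-\|x-x^0\|^2+\langle u,x-x^0\rangle^2}-1 .
\]
At $(x^0,1)$ the function $h$ vanishes and has differential $\langle u,dx\rangle+dr$.
\end{observation}

\subsection{Curves with at least three vertices}

\begin{theorem}\label{thm:lower}
For $d\ge2$ and $k\ge1$ there are $n$ sites with three vertices each such that the queries with $k$ vertices form at least $\lfloor n/(dk)\rfloor^{dk}$ Voronoi regions with non-empty interior. This holds for both the discrete and the continuous Fr\'echet distance. In particular, $\nu_{d,k}(n)=\Omega(n^{dk})$ for $k\ge3$.
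\end{theorem}
\begin{proof}
Choose distinct unit vectors $v_1,\dots,v_k$. Let $x_j^0=v_j/2$, $Q^0=(x_1^0,\dots,x_k^0)$ and $o=-v_1/2$. Then $\|x_1^0-o\|=1$ and $\|x_j^0-o\|<1$ for $j\ne1$.

Let $U_j$ be the set of unit vectors $u$ with $\langle u,x_l^0-x_j^0\rangle<0$ for all $l\ne j$. It is open in the sphere and contains $v_j$, so it lies in no affine hyperplane. We can therefore choose $u_{j,1},\dots,u_{j,d}\in U_j$ such that the vectors $v_1+u_{1,a}$, $a\in[d]$, are linearly independent, and for each $j\ge2$ so are the vectors $u_{j,a}$, $a\in[d]$. Let $w_{j,a}$ and $h_{j,a}$ belong to the probe $(x_j^0,u_{j,a})$. With $m=\lfloor n/(dk)\rfloor$ and a small $\eta>0$, the sites are
\[
P_{j,a,t}=\bigl(o,\;w_{j,a}(t\eta),\;0\bigr),\qquad j\in[k],\ a\in[d],\ t\in[m].
\]

Let $Q=(x_1,\dots,x_k)$ be close to $Q^0$, and write $r=\|x_1-o\|$ and $w=w_{j,a}(t\eta)$. We claim that both Fr\'echet distances between $Q$ and $P_{j,a,t}$ equal
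\begin{equation}\label{eq:dist}
\max\bigl(r,\ \|x_j-w\|\bigr).
\end{equation}
For the upper bound, match $x_1,\dots,x_j$ to $o$, then $x_j$ to $w$, and then $x_j,\dots,x_k$ to $0$. All $x_l$ are within distance $r$ of both $o$ and $0$, so this traversal has cost~\eqref{eq:dist}. For the lower bound, $x_1$ must be matched to $o$, and $w$ must be matched to a point in the convex hull of $Q$. Since $\langle w-x_j,x_l-x_j\rangle\le0$ for all $l$, the closest such point is $x_j$.

Now consider the map $H(Q)=\bigl(h_{j,a}(x_j,\|x_1-o\|)\bigr)_{j,a}\in\RR^{dk}$. It vanishes at $Q^0$, where its components have differentials
\[
\langle u_{j,a},dx_j\rangle+\langle v_1,dx_1\rangle .
\]
By the choice of the $u_{j,a}$, the Jacobian is block triangular with invertible diagonal blocks. So $H$ maps every neighborhood of $Q^0$ onto a neighborhood of $0$. If $\eta$ is small enough, then for every $(t_{j,a})\in[m]^{dk}$ there is a non-empty open set of queries near $Q^0$ with
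\[
t_{j,a}\,\eta<H_{j,a}(Q)<(t_{j,a}+1)\,\eta\qquad\text{for all }j,a.
\]
By~\eqref{eq:dist} and Observation~\ref{obs:probe}, the nearest neighbors of such a query are exactly the sites $P_{j,a,t}$ with $t\le t_{j,a}$. These $m^{dk}$ sets are distinct.
\end{proof}

\subsection{Segments}

A segment has no middle vertex to put on a probe. We use two families of segments instead, at the cost of one degree of freedom.

\begin{lemma}\label{lem:seglower}
For $d\ge2$ we have $\nu_{d,2}(n)\ge\lfloor n/(2d-1)\rfloor^{2d-1}$.
\end{lemma}
\begin{proof}
Let $o=-e_d$ and $m=\lfloor n/(2d-1)\rfloor$, and let $w_a,h_a$ belong to the probe $(0,e_a)$. For $t\in[m]$ take the sites $(w_a(t\eta),o)$ with $a\in[d]$ and $(o,w_a(t\eta))$ with $a\in[d-1]$.

Consider the queries $(x,x')$ near $(0,0)$ with $\|x-o\|=\|x'-o\|=:r$. They form a manifold with local coordinates $x_1,\dots,x_d,x'_1,\dots,x'_{d-1}$, where subscripts now denote coordinates. Every site has distance at least $r$ from such a query. Equality holds exactly if $t\eta\le h_a(x,r)$ in the first family, and exactly if $t\eta\le h_a(x',r)$ in the second. At $(0,0)$ we have $dr=dx_d$, so these $2d-1$ functions have the independent differentials $dx_a+dx_d$ ($a\le d$) and $dx'_a+dx_d$ ($a<d$). As in the previous proof, we can prescribe a non-empty prefix of each of the $2d-1$ rows of sites as the set of nearest neighbors.
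\end{proof}

\subsection{General position}

The constructions above rely on shared vertices. With a fourth vertex we can instead realize the familiar grid of thin slabs, where each slab is the intersection of two almost tangent balls.

\begin{theorem}\label{thm:generic}
For $d\ge2$ and $k\ge4$ there is a non-empty open set of inputs, each consisting of $n$ sites with $k$ vertices, that have at least $\lfloor n/(dk)\rfloor^{dk}$ Voronoi regions.
\end{theorem}
\begin{proof}
Let $x_j^0=\frac{j}{2k}e_2$. The unit vectors $u$ with $\|x_l^0-x_j^0\pm u\|>1$ for all $l\ne j$ form an open subset of the sphere that contains $e_1$. Choose a basis $u_1,\dots,u_d$ from it. With $m=\lfloor n/(dk)\rfloor$, take the sites
\[
P_{j,a,t}=\bigl(0,\ x_j^0+(t\eta+1)u_a,\ x_j^0+(t\eta-1)u_a,\ 0,\dots,0\bigr),\qquad j\in[k],\ a\in[d],\ t\in[m].
\]
Describe a query by the coordinates $y_{j,a}=\langle u_a,x_j-x_j^0\rangle/\eta$, and let $y\in[0,m+1]^{dk}$. For small $\eta$, the query vertex closest to the second and to the third vertex of $P_{j,a,t}$ is $x_j$. It is optimal to match both to $x_j$ and to match all other query vertices to $0$. Hence, for fixed $m$ and $\eta\to0$,
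\[
d_F(Q,P_{j,a,t})=1+\eta\,|y_{j,a}-t|+O(\eta^2).
\]
Fix a small $\eta$ and move every site vertex arbitrarily by less than $\eta/32$. This changes each distance by less than $\eta/32$. So the continuous function $f_{j,a,t}=(d_F(Q,P_{j,a,t})-1)/\eta$ is within $1/16$ of $|y_{j,a}-t|$.

Given $(t_{j,a})\in[m]^{dk}$, consider the box $\prod_{j,a}[t_{j,a}+\frac18,t_{j,a}+\frac38]$. The function $f_{j,a,t_{j,a}}-\frac14$ is negative on the lower facet in direction $(j,a)$ and positive on the upper facet. By the Poincar\'e--Miranda theorem, these $dk$ functions have a common zero in the box. There, every other site has $f\ge\frac58-\frac1{16}$. So the nearest neighbors are exactly the sites $P_{j,a,t_{j,a}}$.
\end{proof}

\section{Upper bound for arbitrary sites}\label{sec:upper}

Let $D=dk$. For a query $Q=(x_1,\dots,x_k)$, let $b_j$ be the ball with center $x_j$ and radius $r(Q)$. Flats in this section refer to the hyperplanes of all site vertices.

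A \emph{constraint} is a triple $(i,\tau,\pi)$, where $\tau$ is a traversal for site $P_i$ and $\pi\in\tau$. It is \emph{active} for $Q$ if both the cost of $\tau$ and the distance of the pair $\pi$ equal $r(Q)$. The sites with an active constraint are exactly those in $N(Q)$. If $\pi$ matches $x_j$ to the vertex $p$, we also say that $p$ is active for $x_j$.

Let $L_j$ be the flat defined by the points that are active for $x_j$, and let $s_j$ be its codimension. We call $\Lambda=(L_1,\dots,L_k)$ the \emph{frame} of $Q$. Its \emph{order} is $\sum_j\min(s_j,d)$, plus one if some $s_j$ equals $d+1$. The order is at most $D+1$.

\begin{lemma}\label{lem:loworder}
The queries whose frame has order at most $D$ have $O(n^D)$ distinct sets $N(Q)$.
\end{lemma}
\begin{proof}
Fix an order $s\le D$, and put $g(\Lambda)=\sum_jg(L_j)$. A frame of order $s$ is determined by $s$ hyperplanes and $O(1)$ bits. Indeed, a flat with $s_j\le d$ needs $s_j$ hyperplanes. The first flat that is a point needs $d+1$, and it fixes the radius. Every further point is one of at most two points of that radius on a line given by $d$ hyperplanes. Any one member of any $G(L_j)$ can be included among these $s$ hyperplanes. Thus the sum of $g(\Lambda)$ over the frames of order $s$ is $O(n^s)$.

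Now fix $\Lambda$. The tuple $(b_1,\dots,b_k)$ lies on the variety
\[
W=\{(b_1,\dots,b_k)\in L_1\times\dots\times L_k:\ \rho(b_1)=\dots=\rho(b_k)\}.
\]
For a fixed common value of $\rho$, the ball $b_j$ has at most $d-\min(s_j,d)$ degrees of freedom. The common value is unique if some $L_j$ is a point. So $\dim W\le D+1-s$.

Every nearest site has a vertex in some $G(L_j)$, which leaves at most $g(\Lambda)$ candidates. A candidate is nearest exactly if it has a traversal of cost at most $r(Q)$. This is decided by the signs of the $\ell_p(b_j)$ for its vertices $p$. By Theorem~\ref{thm:signs}, the frame yields $O(g(\Lambda)^{D+1-s})=O(n^{D-s}g(\Lambda))$ sets. Summing over $\Lambda$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:fullorder}
The queries whose frame has order $D+1$ have $O(n^{D+\eps})$ distinct sets $N(Q)$.
\end{lemma}
\begin{proof}
Here all $s_j\ge d$, and some $s_j=d+1$. Suppose first that for some $j$ the vectors $x_j-p$, with $p$ active for $x_j$, do not span $\RR^d$. Then $x_j$ lies in the affine hull of $d$ affinely independent active points, so $r(Q)$ is their circumradius. Hence $Q$ is determined by $d$ hyperplanes for each vertex and $O(1)$ bits. There are $O(n^D)$ such queries.

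Choose one query for each remaining set $N(Q)$. For a pair $\pi$ that matches $x_j$ to the vertex $p$ of $P_i$, let $\varphi_{i,\pi}(Q)=\|x_j-p\|^2$. A normal of its graph has $2(x_j-p)$ in block $j$, has $-1$ in the last coordinate, and is zero elsewhere. At each chosen query the active normals span $\RR^{D+1}$. This is because a block with $s_j=d+1$ spans its own coordinates together with the last one, and then every other block spans its own coordinates.

For every constraint define
\[
f_{i,\tau,\pi}=\max\Bigl(\varphi_{i,\pi},\ \max_{\pi'\in\tau\setminus\{\pi\}}\varphi_{i,\pi'}-\eta\Bigr).
\]
These are $O(n)$ functions. Choose $\eta>0$ so small that $f_{i,\tau,\pi}(Q)>r(Q)^2$ whenever $Q$ is a chosen query and $i\notin N(Q)$. If $(i,\tau,\pi)$ is active, then $f_{i,\tau,\pi}(Q)=r(Q)^2$ and $\varphi_{i,\pi}$ is the unique maximizer. So every set of $D+1$ active constraints with independent normals gives a simple vertex at $Q$, of depth $O(|N(Q)|)$.

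Every active constraint extends to such a set, and one set involves at most $D+1$ sites. Hence $Q$ carries at least $|N(Q)|/(D+1)$ simple vertices. By Theorem~\ref{thm:envelope}, there are $O(n^{D+\eps/2})$ chosen queries with $M\le|N(Q)|<2M$. We sum over the powers of two $M\le n$.
\end{proof}

The two lemmas together give the following.

\begin{theorem}\label{thm:upper}
For all constants $d\ge2$, $k\ge1$ and $\eps>0$ we have $\nu_{d,k}(n)=O(n^{dk+\eps})$.
\end{theorem}

The next bound is $o(n^{3d})$ for $d\ge4$, so Theorem~\ref{thm:generic} does not extend to $k=3$ in these dimensions.

\begin{proposition}\label{prop:three}
Let $k=3$, and suppose that no sphere contains more than $d+1$ of the $3n$ site vertices, counted with multiplicity. Then there are $O(n^{2d+1+\lceil d/2\rceil})$ Voronoi regions.
\end{proposition}
\begin{proof}
If a traversal matches $x_2$ to more than one vertex, then one of the pairs $(2,1)$ and $(2,3)$ can be removed from it. So we only need traversals that match $x_2$ to a single vertex.

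Fix the signs of all $\ell_p(b_1)$ and $\ell_p(b_3)$. They depend on the $2d+1$ variables $(x_1,x_3,r)$, so there are $O(n^{2d+1})$ choices. Collect the vertices matched to $x_2$ in those traversals whose other pairs all have positive sign. None of them lies strictly inside $b_2$. So $b_2$ lies in a fixed polyhedron with $O(n^{\lceil d/2\rceil})$ faces. The face decides membership in $N(Q)$ for every site without a vertex on the boundary of $b_1$ or $b_3$, and there are only $O(1)$ other sites.
\end{proof}

\section{Upper bound for segments $(k=2)$}\label{sec:segments}

Let the sites be $(p_i,q_i)$, and write $\alpha_i=\ell_{p_i}$ and $\beta_i=\ell_{q_i}$. We work with two copies of $\RR^{d+1}$. Flats in the first copy refer to the hyperplanes $\{\alpha_i=0\}$, and flats in the second to the hyperplanes $\{\beta_i=0\}$.

A pair $(b,c)$ is \emph{admissible} if no $i$ has both $\alpha_i(b)>0$ and $\beta_i(c)>0$. For an admissible pair put
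\[
T_1=\{i:\alpha_i(b)=0<\beta_i(c)\},\quad T_2=\{i:\beta_i(c)=0<\alpha_i(b)\},\quad Z=\{i:\alpha_i(b)=\beta_i(c)=0\}.
\]
The balls of radius $r(Q)$ around the endpoints of a query $Q$ form an admissible pair with $\rho(b)=\rho(c)$ and $N(Q)=T_1\cup T_2\cup Z$.

Admissibility is equivalent to $b\in K_1(c)$, and also to $c\in K_2(b)$, where
\[
K_1(c)=\bigcap_{i:\,\beta_i(c)>0}\{\alpha_i\le0\},\qquad K_2(b)=\bigcap_{i:\,\alpha_i(b)>0}\{\beta_i\le0\}.
\]
Both polyhedra have full dimension, since all $\ell_p$ are negative when $z$ is very negative. Let $F_1$ be the face of $K_1(c)$ that contains $b$, and $F_2$ the face of $K_2(b)$ that contains $c$. Then $\aff F_j$ is the flat defined by $T_j$. We distinguish cases by the dimensions of these faces. First we record how the equation $\rho(b)=\rho(c)$ is used.

\begin{lemma}\label{lem:coupling}
For $j=1,2$, let $L_j$ be a flat of dimension $\delta_j\ge1$ with an arrangement of at most $h_j$ hyperplanes, where $h_j\ge1$. The number of pairs of faces, one from each arrangement, on which $\rho$ takes a common value is $O(h_1^{\delta_1}h_2^{\delta_2-1}+h_1^{\delta_1-1}h_2^{\delta_2})$.
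\end{lemma}
\begin{proof}
Pick a common value for each such pair. Assign to each face involved the closed interval spanned by the values picked for it. Faces are connected, so $\rho$ attains the whole interval on the face. If two closed intervals intersect, one contains the left endpoint of the other. Arrangement $j$ has $O(h_j^{\delta_j})$ faces, and by Theorem~\ref{thm:signs} a level set of $\rho$ meets $O(h_j^{\delta_j-1})$ of them. The bound follows.
\end{proof}

\begin{lemma}\label{lem:large}
The queries with $\dim F_1\ge2$ and $\dim F_2\ge2$ have $O(n^{2d-1})$ distinct sets $N(Q)$.
\end{lemma}
\begin{proof}
Among the flats $L_1$ with $b\in L_1\subseteq\aff F_1$ and dimension at least two, choose one of smallest dimension. Choose $L_2$ for $c$ in the same way. Write $G_j=G(L_j)$, $g_j=g(L_j)$ and $\delta_j=\dim L_j$. Then $T_j\subseteq G_j$.

\emph{Case 1: $N(Q)\subseteq G_1\cup G_2$.} Then
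\[
N(Q)=\{i\in G_1:\beta_i(c)\ge0\}\cup\{i\in G_2:\alpha_i(b)\ge0\}.
\]
For fixed $L_1,L_2$, Lemma~\ref{lem:coupling} bounds the number of these sets by $O(g_2^{\delta_1}g_1^{\delta_2-1}+g_2^{\delta_1-1}g_1^{\delta_2})$. All exponents are at least one. By Observation~\ref{obs:flats}, the first term sums over all flats of dimensions $\delta_1,\delta_2$ to
\[
O\bigl(n^{(d+1-\delta_2)+\delta_1-1}\cdot n^{(d+1-\delta_1)+\delta_2-2}\bigr)=O(n^{2d-1}).
\]
The second term is symmetric.

In the remaining cases fix some $i\in N(Q)\setminus(G_1\cup G_2)$. Then $i\in Z$, so $L_1'=L_1\cap\{\alpha_i=0\}$ and $L_2'=L_2\cap\{\beta_i=0\}$ are smaller flats that contain $b$ and $c$. By minimality, $\delta_1=\delta_2=2$, and $L_1',L_2'$ are lines.

\emph{Case 2: some $i'\in N(Q)$ is outside $G(L_1')\cup G(L_2')$.} Then $i'\in Z$ as well. The point $b$ is determined by $i$, $i'$ and $d-1$ indices that define $L_1$. The point $c$ lies on the line given by $i$, $i'$ and $d-2$ of the $d-1$ indices that define $L_2$. The equation $\rho(c)=\rho(b)$ leaves at most two choices on this line. We have used $2d-1$ indices, so there are $O(n^{2d-1})$ such queries.

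\emph{Case 3: $N(Q)\subseteq G(L_1')\cup G(L_2')$.} Then
\[
N(Q)=\{l\in G(L_1'):\beta_l(c)\ge0\}\cup\{l\in G(L_2'):\alpha_l(b)\ge0\}.
\]
An index $l\in G(L_1')\setminus G_1$ is not in $T_1$, so $\beta_l(c)\le0$. These inequalities define an interval of $L_2'$ that contains $c$, and the same ones are tight at all its interior points. Mark on $L_2'$ the endpoints of this interval and the isolated zeros of the $\beta_l$ with $l\in G_1$. These $O(g_1)$ points depend only on $(L_1,L_2,i)$. The position of $c$ among them determines the first part of $N(Q)$. Likewise, $O(g_2)$ points on $L_1'$ determine the second part. Lemma~\ref{lem:coupling} gives $O(g_1+g_2)$ sets for each $(L_1,L_2,i)$. By Observation~\ref{obs:flats}, the total is $O(n^{d-1}\cdot n^{d-1}\cdot n)$.
\end{proof}

\begin{lemma}\label{lem:small}
The queries with $\min(\dim F_1,\dim F_2)\le1$ have $O(n^{d+1+\lceil d/2\rceil})$ distinct sets $N(Q)$.
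\end{lemma}
\begin{proof}
By symmetry assume $\dim F_2\le1$. Fix the face $\sigma$ that contains $b$ in the arrangement of all hyperplanes $\{\alpha_i=0\}$, and let $\mu(\sigma)$ be the number of $i$ with $\alpha_i(b)=0$. This fixes $K_2(b)$, which has $O(n^{\lceil d/2\rceil})$ faces. The set $N(Q)$ is determined by $F_2$ and by the signs of $\beta_i(c)$ for these $\mu(\sigma)$ indices. On a vertex or an edge there are at most $2\mu(\sigma)+1$ such sign vectors. The arrangement has $O(n^{d+1})$ faces, and each hyperplane contains $O(n^d)$ of them. So $\sum_\sigma(2\mu(\sigma)+1)=O(n^{d+1})$.
\end{proof}

For $d\ge4$ this exponent is at most $2d-1$. For $d=3$ it is $6$, and we prove the following improvement in Appendix~\ref{app:three}.

\begin{lemma}\label{lem:three}
For $d=3$, the queries with $\min(\dim F_1,\dim F_2)\le1$ have $O(n^5\log n)$ distinct sets $N(Q)$.
\end{lemma}

Lemmas~\ref{lem:seglower}, \ref{lem:large}, \ref{lem:small} and~\ref{lem:three} now give the result for segments.

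\begin{theorem}\label{thm:segments}
For $d\ge4$ we have $\nu_{d,2}(n)=\Theta(n^{2d-1})$. Moreover, $\nu_{3,2}(n)=\Omega(n^5)$ and $\nu_{3,2}(n)=O(n^5\log n)$. The same bounds hold for the continuous Fr\'echet distance.
\end{theorem}

\appendix
\section{Missing Proofs of Section~\ref{sec:segments}}\label{app:three}

Let $d=3$, so that all polyhedra lie in $\RR^4$ and are defined by at most $n$ inequalities. We use the following fact repeatedly.

\begin{observation}\label{obs:section}
A hyperplane meets $O(n)$ faces of such a polyhedron.
\end{observation}

Indeed, these faces give distinct faces of the section, which has dimension at most three.

The next lemma describes how $K_1(c)$ changes as $c$ moves along a line. Its proof is a standard segment tree decomposition. The lemma also holds with the two copies of $\RR^4$ exchanged.

\begin{lemma}\label{lem:line}
For every line $L$ in the second copy there are $O(n\log n)$ triples $(J,K,i)$, consisting of an interval $J\subseteq L$, a polyhedron $K$ and an index $i$, with the following property. Let $c\in L$, and let $b$ lie in a proper face $F$ of $K_1(c)$. Then for some triple,
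\begin{enumerate}
\item $c\in J$, and every $\beta_l$ with $l\in G(\aff F)$ has constant sign on $J$, and
\item $b$ lies in a face of $K$ whose affine hull is $\aff F$, and $\aff F\subseteq\{\alpha_i=0\}$.
\end{enumerate}
In particular, the polyhedra $K_1(c)$ with $c\in L$ have $O(n^2\log n)$ distinct vertices in total.
\end{lemma}
\begin{proof}
The isolated zeros of the $\beta_l$ cut $L$ into at most $2n+1$ points and open intervals. Build a balanced binary tree on these pieces, and identify each node with the union $J$ of its pieces. Let $K_J$ be defined by the inequalities $\alpha_l\le0$ for which $\beta_l>0$ on all of $J$. We list $(J,K_J,i)$ if $J$ is the root, or if $\beta_i$ has an isolated zero in the parent of $J$. Each index is listed $O(\log n)$ times.

Given $c$, $b$ and $F$, let $J$ be the highest node that contains $c$ and satisfies the first property. Then $K_J\supseteq K_1(c)$. Every inequality of $K_1(c)$ that is tight at $b$ has its index in $G(\aff F)$, so it is also an inequality of $K_J$. Hence the faces of the two polyhedra at $b$ have the same affine hull. If $J$ is the root, take any $i\in G(\aff F)$. Otherwise take an $i\in G(\aff F)$ for which the sign of $\beta_i$ is not constant on the parent of $J$. The last claim follows from Observation~\ref{obs:section}.
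\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
We consider all admissible pairs, without requiring $\rho(b)=\rho(c)$. Put $L_j=\aff F_j$ and $G_j=G(L_j)$. The \emph{type} of $(b,c)$ consists of $L_1$, $L_2$, $Z$, the signs of $\beta_l(c)$ for $l\in G_1$, and the signs of $\alpha_l(b)$ for $l\in G_2$. The type determines $T_1\cup T_2\cup Z$. So it suffices to count the types in which one of $L_1,L_2$ has dimension at most one. By Observation~\ref{obs:flats}, the flats $L$ that are lines satisfy
\begin{equation}\label{eq:lines}
\sum_L g(L)=O(n^3).
\end{equation}

\emph{Case 1: $Z\ne\emptyset$.} Assume $\dim L_2\le1$, and fix $\sigma$ as in the proof of Lemma~\ref{lem:small}. The type is determined by $F_2$ and by the signs of $\beta_i(c)$ for the $\mu(\sigma)$ indices with $\alpha_i(b)=0$. Suppose that $h$ of the corresponding hyperplanes $\{\beta_i=0\}$ meet $F_2$. Then $h\ge1$ because $Z\ne\emptyset$, and there are at most $2h+1\le3h$ sign vectors on $F_2$. By Observation~\ref{obs:section}, the values $h$ sum to $O(\mu(\sigma)n)$ over the faces of $K_2(b)$. As $\sum_\sigma\mu(\sigma)=O(n^4)$, there are $O(n^5)$ such types.

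From now on $Z=\emptyset$.

\emph{Case 2: one flat is a line and the other has dimension at most two.} Assume that $L_2$ is the line, and let $g=g(L_2)$. Fix a triple $(J,K,i)$ from Lemma~\ref{lem:line} for $L_2$. The type is determined by the face of $K$ that contains $b$ and by the signs of $\alpha_l(b)$ for $l\in G_2$. This face is one of the $O(n)$ faces of $K$ inside the three-dimensional space $\{\alpha_i=0\}$.

A face of dimension at most two carries $O(g+\chi)$ sign vectors. Here $\chi$ counts the pairs $l,l'\in G_2$ whose hyperplanes cut the plane of the face in two lines that cross inside the face, and $\chi=0$ for edges and vertices. Within $\{\alpha_i=0\}$, such a pair defines a line that meets the face transversally. By convexity, one line does so for at most two of the two-dimensional faces. So a triple yields $O(gn+g^2)=O(gn)$ types. Summing over the triples and using~\eqref{eq:lines} gives $O(n^5\log n)$.

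\emph{Case 3: both flats are points.} Then $b$ is an endpoint of an edge $E$ of $K_1(c)$. For $b'\in E$ close to $b$, the pair $(b',c)$ is admissible and $\alpha_l(b')>0$ for all $l\in T_2$. So $c$ is a vertex of $K_2(b')$. There are $O(n^3)$ choices for the line $\aff E$, and by Lemma~\ref{lem:line} there are then $O(n^2\log n)$ choices for $c$. These determine $E$, which leaves at most two choices for $b$.

\emph{Case 4: the remaining types.} Up to symmetry, either $\dim L_1\ge3$ and $\dim L_2\le1$, or $\dim L_1=2$ and $\dim L_2=0$. Since $Z=\emptyset$, every $l\notin G_2$ with $\beta_l(c)=0$ has $\alpha_l(b)<0$. So we may move $c$ slightly within $L_2$, keeping the type, until $\beta_l(c)=0$ holds only for $l\in G_2$. Choose a set $I\subseteq T_2$ of $4-\dim L_2$ indices that defines $L_2$, and let
\[
C=\{b'\in F_1:\ \alpha_l(b')>0\text{ for all }l\in I\}.
\]
This set is convex, open in $L_1$, and contains $b$. For every $b'\in C$, the pair $(b',c)$ is admissible and has the same flats $L_1,L_2$.

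The functions $\alpha_l$ with $l\in G_2$ are non-zero at $b$. They induce a hyperplane arrangement in $L_1$, and $b$ lies in an open cell of it. Suppose that $C$ is not contained in this cell. Then $C$ contains a point $b'$ on a facet of the cell. The type of $(b',c)$ was counted in Case~1. It identifies the facet, which borders only two cells, so it leaves two choices for the type of $(b,c)$. This accounts for $O(n^5)$ types.

We may thus assume that the signs of the $\alpha_l$, $l\in G_2$, are constant on $C$. Let $\sigma'$ be the face that contains $c$ in the arrangement of all hyperplanes $\{\beta_l=0\}$. The type is now determined by $I$, $\sigma'$ and $F_1$. There are $O(n^4)$ pairs $(I,\sigma')$, because $I$ either consists of four indices and fixes $c$, or consists of three and fixes a line that contains $\sigma'$. Each pair determines $K_1(c)$ and admits only $O(n)$ faces $F_1$ of the following three kinds.
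\begin{itemize}
\item Faces of dimension at least three.
\item Faces that are entire planes. If one exists, then $K_1(c)$ is the product of a plane and a two-dimensional polyhedron, and it has $O(n)$ faces.
\item Faces whose closure meets $\{\alpha_l=0\}$ for some $l\in I$. As $\alpha_l(b)>0$, such a face meets $\{\alpha_l=\eta\}$ for all small $\eta>0$, and Observation~\ref{obs:section} applies.
\end{itemize}
These contribute $O(n^5)$ types.

In what remains, $L_2$ is a point, $F_1$ is two-dimensional and has an edge $E$, and all $\alpha_l$ with $l\in I$ are positive on the closure of $F_1$. So $C=F_1$, and the type is determined by $c$ and $F_1$. For $b'\in E$ the point $c$ is a vertex of $K_2(b')$. Given the line $L=\aff E$, Lemma~\ref{lem:line} leaves $O(n^2\log n)$ choices for $c$, and these determine $E$. The two-dimensional faces of $K_1(c)$ around $E$ correspond to the extreme rays of a three-dimensional pointed cone with at most $g(L)$ facets. So there are at most $g(L)$ choices for $F_1$. By~\eqref{eq:lines}, the total is $O(n^5\log n)$.
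\end{proof}

\end{document}
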